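# A three-cavity speed meter with exact back-action evasion at all frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sloshing speed meter of Purdue and Chen cancels radiation-pressure noise only approximately, over a band that narrows as the light power grows. To cancel it exactly, they add two kilometer-scale filter cavities to the two arms and the sloshing cavity. We show that the filters are unnecessary. With suitable detunings, and with part of the output taken from the sloshing cavity, three cavities reproduce the five-cavity noise spectrum at every frequency, at strictly lower circulating power. The optics are passive, the squeeze and homodyne angles are fixed, and no mode is unstable. In the usual single-mode description of each cavity, we find every lossless passive one-port interferometer that evades the back-action on a free mass with one auxiliary cavity, and we show that none does so with fewer. For the best of them, the noise power below a given frequency, in units of the standard quantum limit, is asymptotically $0.448\,e^{-2R}(W_{\rm SQL}/W_{\rm circ})^{4/3}$. Here $e^{-2R}$ is the squeeze factor, and the corresponding exponent for the five-cavity design is 1. We also give the spectrum with optical losses. For the original fiducial parameters and equal cavity losses, the new design remains slightly more sensitive than the five-cavity one at the frequencies evaluated, from 10 Hz to 1 kHz.

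## I. Introduction

A speed meter beats the standard quantum limit (SQL) by sensing the velocity of the test masses instead of their position [1]. Purdue and Chen (PC) [2] made this idea practical by attaching a "sloshing" cavity to the dark port of a Michelson interferometer. With squeezed vacuum injected at that port, their lossless noise spectrum is

$$
\xi^2\equiv\frac{S_h}{h_{\rm SQL}^2}=\frac{e^{-2R}+e^{2R}(\cot\Phi-\kappa)^2}{2\kappa},
\qquad
\kappa=\frac{2\delta J_0}{|\mathcal L|^2},
\tag{1}
$$

where

$$
\mathcal L(s)=s^2+\delta s+\Omega^2,\qquad s=-i\omega .
\tag{2}
$$

Here $\Phi$ is the homodyne angle, $\Omega$ the sloshing frequency and $\delta$ the extraction rate. The constant $J_0$ is the circulating power in the units of Eq. (6) below.

The second term in the numerator of Eq. (1) is residual back-action. A fixed $\Phi$ can remove it only where $\kappa$ is flat. As a result, the band of this *squeezed-input speed meter* (SISM) shrinks as the power rises. Its high-frequency noise is also raised by a factor $1+e^{4R}\cot^2\Phi$, which is 26 for PC's fiducial parameters.

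PC solve both problems with the frequency-dependent readout of Kimble, Levin, Matsko, Thorne and Vyatchanin (KLMTV) [3], which sets $\cot\Phi=\kappa(\omega)$. The resulting *squeezed-variational speed meter* (SVSM) has

$$
\xi^2_{\rm SVSM}=e^{-2R}\,\frac{|\mathcal L|^2}{4\delta J_0}.
\tag{3}
$$

It needs two filter cavities, for a total of five kilometer-scale cavities.

Later speed meters use other topologies, but with a fixed readout their cancellation is still approximate [4,5]. Several authors have tried to manage with one filter cavity. A single output filter works at frequencies well below the detector bandwidth [6]. Wang *et al.* [7] placed a single filter inside the signal-recycling cavity and did not recover the two-filter sensitivity. Rittmeyer *et al.* [8] traverse one filter twice, which reduces the back-action term without removing it.

Two earlier schemes do achieve exact cancellation with one auxiliary cavity, and they are the closest to ours. Tsang and Caves [9] use an optical mode as a negative-mass oscillator, which requires a parametric amplifier. Yokotera and Yamamoto [10] found passive one-cavity controllers for a mechanical *oscillator*. Their cavity is detuned by the mechanical frequency. At fixed light power its coupling rate diverges as that frequency goes to zero, so the design does not carry over to a free mass.

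In this paper we solve the passive problem for a free mass. We obtain three results.

1. One passive auxiliary cavity is necessary and sufficient for exact back-action evasion with a fixed readout. The solutions form an explicit five-parameter family.

2. For every $\delta,\Omega,J_0>0$, a member of this family has exactly the spectrum (3), has no unstable mode, and uses less power than the SVSM.

3. The best member of the family on a band $0<\omega\le\omega_B$ has

$$
\sup_{0<\omega\le\omega_B}\xi^2=\bigl[c_*+o(1)\bigr]\,e^{-2R}\left(\frac{W_{\rm SQL}}{W_{\rm circ}}\right)^{4/3},
\qquad c_*\simeq0.448,
\tag{4}
$$

as $W_{\rm circ}\to\infty$. Here $W_{\rm SQL}=mcL\omega_B^3/8\omega_0$, with $m$ the mirror mass, $L$ the arm length and $\omega_0$ the carrier frequency. Equation (4) replaces PC's law $h/h_{\rm SQL}\propto W_{\rm circ}^{-1/2}$ by $h/h_{\rm SQL}\propto W_{\rm circ}^{-2/3}$, on a band that does not narrow.

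Section II sets up the model. In Sec. III we derive the three results for lossless optics, and in Sec. IV we include losses and compare with PC's designs. Section V contains our conclusions. Appendix A describes the corner-station optics, and Appendix B proves that Eq. (4) is optimal within the family.

## II. Mathematical description of a passive three-cavity interferometer

We linearize about the carrier. Like PC, we work to leading order in the transmissivities and in $\omega L/c$. The antisymmetric field of the two arms is then a single optical mode [11], and the sloshing cavity supplies a second one. The word "exact" always refers to this standard model.

We allow any passive coupling among these two modes and one input-output port. Let $b$ be the normalized combination of the modes that leaks through the port, at amplitude rate $\gamma>0$. Let $d$ be the orthogonal combination. With a suitable phase for $d$, the most general passive Hamiltonian in the carrier's rotating frame is

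$$
H/\hbar=\nu\,b^\dagger b-\Delta\,d^\dagger d+\mu\,(b^\dagger d+d^\dagger b),\qquad\mu\ge0 .
$$

We write $b=(b_1+ib_2)/\sqrt2$, and similarly for $d$, the input $p$ and the output $q$. We choose their common phase so that the measured quadrature is $q_2$. This covers every fixed homodyne angle.

Let $x$ be the differential arm length multiplied by $\sqrt{m/4\hbar}$, and let $f$ be the tidal force in the corresponding units. The radiation-pressure force is proportional to the amplitude quadrature of the arm mode. Since that mode is a combination of $b$ and $d$, the force has the form $gb_1+g'b_2+ud_1+u'd_2$ with real coefficients. The equations of motion are

$$
\begin{aligned}
(s+\gamma)b_1&=\nu b_2+\mu d_2-g'x+\sqrt{2\gamma}\,p_1, &&\text{(5a)}\\
(s+\gamma)b_2&=-\nu b_1-\mu d_1+gx+\sqrt{2\gamma}\,p_2, &&\text{(5b)}\\
s\,d_1&=-\Delta d_2+\mu b_2-u'x, &&\text{(5c)}\\
s\,d_2&=\Delta d_1-\mu b_1+ux, &&\text{(5d)}\\
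s^2x&=gb_1+g'b_2+ud_1+u'd_2+f, &&\text{(5e)}
\end{aligned}
$$

and the output is $q_j=\sqrt{2\gamma}\,b_j-p_j$. The power $W_{\rm circ}$ in each arm fixes the total coupling,

$$
J\equiv g^2+g'^2+u^2+u'^2=\frac{8\omega_0W_{\rm circ}}{mcL}.
\tag{6}
$$

Since $h_{\rm SQL}^2=8\hbar/m\omega^2L^2$, a wave of strain $h$ gives $|f|=\sqrt2\,\omega|h|/h_{\rm SQL}$. A force-referred noise spectrum $S_f$ therefore corresponds to

$$
\xi^2=S_f/2\omega^2 .
\tag{7}
$$

The input is squeezed at a fixed angle. Its single-sided spectra are $S_{p_1}=e^{2R}$ and $S_{p_2}=e^{-2R}$, with no cross-correlation.

PC's speed meter is the case $\nu=\Delta=g'=u=u'=0$, $\mu=\Omega$, $\gamma=\delta$, $g^2=J_0$. Reading out $q_2+q_1\cot\Phi$ then gives Eq. (1). The model also includes an ordinary interferometer with one filter cavity at its input, at its output or inside it. An interferometer with no auxiliary cavity is the case $\mu=u=u'=0$.

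## III. Back-action evasion in the lossless limit

Following Refs. [9,10], we call an interferometer *back-action evading* if $q_2$ responds to $f$ and contains only one fixed quadrature of the input at all frequencies. Since $q_2\to-p_2$ as $\omega\to\infty$, that quadrature must be $p_2$. Fixed-angle squeezing then lowers the entire noise curve by $e^{-2R}$.

### A. Mathematical analysis

We shall show that *the interferometer is back-action evading if and only if $\mu>0$, $\Delta>0$ and*

$$
\nu=0,\qquad g^2=\Delta\mu^2,\qquad u+iu'=\frac{g\,(\beta-i\Delta)^2}{2\Delta\mu}
\tag{8}
$$

*for some real $\beta$.* The sign of $g$ is a convention, and we take $g>0$. The free parameters are $\gamma,\mu,\Delta,\beta$ and $g'$.

**Necessity.** Drive the system with $p_1$ alone. Evasion requires $b_2=0$ for all real $\omega$, and hence for all complex $s$, because the response is rational.

At large $s$, Eqs. (5) give $b_1\simeq\sqrt{2\gamma}\,p_1/s\ne0$, while $x$ and $d_1$ are $O(b_1/s^2)$. Equation (5b) then forces $\nu=0$ and $gx=\mu d_1$.

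Suppose that $\mu=0$. Then $gx=0$, while $s^2x/b_1\to g$ at large $s$. Hence $g=0$, and Eq. (5b) contains no signal. This excludes every interferometer without an auxiliary cavity.

For $\mu>0$, substitute $d_1=gx/\mu$ in Eq. (5c), and eliminate $b_1$ between Eqs. (5d) and (5e):

$$
\begin{aligned}
(gs/\mu+u')\,x+\Delta\,d_2&=0,\\
(\mu s^2-2gu-g^2\Delta/\mu)\,x+(gs-\mu u')\,d_2&=0 .
\end{aligned}
$$

If $x$ and $d_2$ both vanished, Eq. (5d) would give $b_1=0$. The determinant must therefore vanish identically:

$$
(g^2-\Delta\mu^2)\,s^2+g^2\Delta^2+2gu\mu\Delta-\mu^2u'^2=0 .
\tag{9}
$$

If $g=0$, this gives $\Delta=u'=0$, and Eqs. (5b) and (5c) form a closed system with no signal. Thus $g\neq0$. With $\beta\equiv-\mu u'/g$, the two coefficients in Eq. (9) give Eq. (8).

**Sufficiency.** Assume Eq. (8), and define

$$
Z=gx-\mu d_1,\qquad w=\tfrac12(\Delta^2+\beta^2),\qquad K(s)=s^2+\beta s+w .
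\tag{10}
$$

Add $g$ times Eq. (5e), $\Delta\mu$ times Eq. (5d), and $-\mu(s+\beta)$ times Eq. (5c). The $b_1$ terms cancel because $g^2=\Delta\mu^2$. The $d_2$ terms cancel because $gu'=-\beta\Delta\mu$. Using $gu=\mu(\beta^2-\Delta^2)/2$, the terms in $x$ and $d_1$ collect into $gKx-\mu Kd_1$. We are left with

$$
K(s)\,Z=gf-\bigl[\mu^2(s+\beta)-gg'\bigr]b_2 .
\tag{11}
$$

Equation (5b) reads

$$
(s+\gamma)\,b_2=Z+\sqrt{2\gamma}\,p_2 .
\tag{12}
$$

These two equations form a closed system in which $p_1$ does not appear. Solving them gives

$$
q_2=\frac{-N(s)\,p_2+\sqrt{2\gamma}\,g\,f}{P(s)},
\tag{13}
$$

where

$$
N(s)=(s-\gamma)K(s)+\mu^2(s+\beta)-gg',\qquad P(s)=N(s)+2\gamma K(s).
\tag{14}
$$

This proves the claim. By Eq. (7), the noise spectrum is

$$
\xi^2=e^{-2R}\,\frac{|N(-i\omega)|^2}{4C\omega^2},\qquad C\equiv\gamma g^2=\gamma\Delta\mu^2 .
\tag{15}
$$

**Stability.** The variables $b_2$, $Z$ and $\dot Z$ obey a closed third-order system with characteristic polynomial $P$. The other three eigenvalues belong to free motions with $b_2=Z=0$. For these motions, Eqs. (5c) and (5d) give

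$$
d_1=\frac{g}{\mu}\,x,\qquad d_2=-\frac{g(s-\beta)}{\Delta\mu}\,x,\qquad b_1=\frac{K(-s)}{g}\,x .
$$

Equation (5a) then becomes $N(-s)x=0$. The characteristic polynomial of the whole interferometer is therefore

$$
-P(s)\,N(-s).
\tag{16}
$$

### B. Recovering the squeezed-variational spectrum

The spectrum (15) stays bounded as $\omega\to0$ if and only if $N(0)=0$, that is,

$$
gg'=\mu^2\beta-\gamma w .
\tag{17}
$$

Expanding Eq. (14) then gives $N(s)=s\,\mathcal L(-s)$, with

$$
\delta=\gamma-\beta,\qquad \Omega^2=w+\mu^2-\beta\gamma .
\tag{18}
$$

Consequently

$$
\xi^2=e^{-2R}\,\frac{|\mathcal L|^2}{4C},
\tag{19}
$$

which is the SVSM spectrum (3) with $J_0=C/\delta$. By Eqs. (6), (8) and (17), the power actually needed is

$$
J=\Delta\mu^2+\frac{w^2}{\Delta}+\frac{(\mu^2\beta-\gamma w)^2}{\Delta\mu^2}.
\tag{20}
$$

The characteristic polynomial (16) becomes $s\,\mathcal L(s)P(s)$, with

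$$
P(s)=s^3+(\gamma+\beta)s^2+(w+\mu^2+\beta\gamma)s+2\gamma w .
\tag{21}
$$

When its coefficients are positive, the Routh–Hurwitz criterion puts all roots of $P$ in the left half-plane if

$$
(\gamma+\beta)(w+\mu^2+\beta\gamma)>2\gamma w .
\tag{22}
$$

Now let any target values $\delta,\Omega,J_0>0$ be given. For $0<r<1$, choose $g'=0$ and

$$
\gamma=\frac{\delta}{1-r},\qquad
\beta=r\gamma,\qquad
\mu^2=\frac{\Omega^2+r\gamma^2}{1+r},\qquad
\Delta^2=r\Omega^2+r(1-r)\mu^2 .
\tag{23}
$$

These values give $2w=r(\Omega^2+r\gamma^2)+r(1-r)\mu^2=2r\mu^2$, from which Eqs. (17) and (18) follow.

The product $C=\gamma\Delta\mu^2$ is continuous in $r$. It tends to zero as $r\to0$ and to infinity as $r\to1$. Some value of $r$ therefore gives $C=\delta J_0$. For that value, $J_0=\Delta\mu^2/(1-r)$, and Eq. (20) gives

$$
\frac{J}{J_0}=(1-r)\left(1+\frac{r^2\mu^2}{\Delta^2}\right)=1-\frac{r^2\Omega^2}{\Delta^2}<1 .
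\tag{24}
$$

Condition (22) holds because $\beta>0$ and $\mu^2>w$. Five of the six eigenmodes are therefore damped. The sixth, at $s=0$, is the static displacement to which a speed meter is blind.

We conclude that *every SVSM spectrum is reproduced exactly by a passive three-cavity interferometer with a fixed readout, no unstable mode, and strictly less circulating power.*

The same construction works at $\Omega=0$. There it gives KLMTV's squeezed-variational position meter at the same power, with one auxiliary cavity in place of their two.

For an example that is easy to check, use PC's values $\delta=2$ and $\Omega^2=3$, in units of their $\omega_{\rm opt}$. Taking $r=1/3$ gives $\gamma=3$, $\beta=1$, $\mu^2=9/2$ and $\Delta^2=2$. Then

$$
N=s^3-2s^2+3s,\qquad P=s^3+4s^2+9s+9,\qquad J_0=\frac{27}{2\sqrt2}\simeq9.5 .
$$

Without squeezing, this design beats the SQL by a factor of 9.5 in noise power at $\omega_{\rm opt}$. It uses $5/6$ of the SVSM's circulating power.

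### C. Optimization at high power

The choice $g'=0$ is convenient but not optimal. Measure frequencies in units of $\omega_B$, so that $J=W_{\rm circ}/W_{\rm SQL}$, and define

$$
\Xi=\sup_{0<\omega\le1}e^{2R}\xi^2 .
$$

At high power the internal rates can greatly exceed $\delta$ and $\Omega$. We therefore start with the designs that have $\delta=\Omega=0$. Put $t=\Delta^2/\gamma^2$. Equations (10), (17) and (18) give

$$
\beta=\gamma,\qquad w=\tfrac12\gamma^2(1+t),\qquad \mu^2=\tfrac12\gamma^2(1-t),\qquad gg'=-\gamma^3t,
$$

with $0<t<1$. Equations (15) and (20) then give

$$
C=\frac{\gamma^4\sqrt t\,(1-t)}{2},\qquad
J=\frac{\gamma^3(1+t)^3}{4\sqrt t\,(1-t)},\qquad
\frac{C^3}{J^4}=\Theta(t)\equiv\frac{32\,t^{7/2}(1-t)^7}{(1+t)^{12}} .
\tag{25}
$$

The function $\Theta$ vanishes at both ends of the interval, and its derivative vanishes inside only when $3t^2-38t+7=0$. Its maximum is thus at

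$$
t_*=\tfrac13\bigl(19-\sqrt{340}\bigr)\simeq0.187 .
$$

Now take $\Omega^2=1/2$, $\delta=1/\gamma$ and $\Delta=\gamma\sqrt{t_*}$. Determine $\beta$, $\mu$ and $g'$ from Eqs. (17) and (18), and let $\gamma\to\infty$. Then $J$ passes through all large values, and $C^3/J^4\to\Theta(t_*)$. The largest value of $|\mathcal L|^2$ on the band is $1/4+\delta^2$. Equation (19) therefore gives

$$
\Xi\,J^{4/3}\to c_*\equiv\frac{1}{16\,\Theta(t_*)^{1/3}}\simeq0.448 .
\tag{26}
$$

These designs have no unstable mode at large $\gamma$, because the two sides of Eq. (22) approach $4\gamma^3$ and $(1+t_*)\gamma^3$. Appendix B shows that no back-action-evading three-cavity interferometer has a smaller asymptotic constant. This establishes Eq. (4).

For comparison, the maximum of $|\mathcal L|^2$ on the band is always at least $\max(1/4,\delta^2)\ge\delta/2$ (see Appendix B). Every SVSM therefore has $\Xi\ge1/(8J_0)$. The advantage of the present design grows without bound with the power.

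### D. Discussion of the design

For $\Delta>0$, the mode $d$ acts as an oscillator of negative mass. The fluctuation $b_1$ pushes on both this oscillator and the mirrors, and the condition $g^2=\Delta\mu^2$ makes the two accelerations cancel in $Z$. This much is the negative-mass mechanism of Refs. [9,10].

The difficulty for a free mass is that $d$ has a restoring force and the mirrors have none. The last condition in Eq. (8) removes this mismatch by letting $d$ push directly on the mirrors. That coupling cannot be omitted, since $u^2+u'^2=w^2/\Delta>0$. In other words, *the output must be drawn from a mixture of the arm field and the sloshing field.* PC draw it from the arm field alone.

The exponent $4/3$ goes beyond the $1/W_{\rm circ}$ scaling of the energetic quantum limit at fixed squeezing [12]. This is possible because a detuned interferometer can amplify its own intracavity fluctuations through the mirror motion [13]. In the limit (25), the polynomial (16) has a triple zero at $s=0$. The static rigidity and the friction then vanish, and the light cancels the mirrors' inertia. Khalili *et al.* [14] obtained this mechanical response with two carriers and called the effect negative optical inertia. Here one carrier produces it, and the same light provides a readout free of back-action.

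Table I lists the design (23) that matches PC's fiducial SVSM. That instrument has $\omega_{\rm opt}=2\pi\times100$ Hz, $\delta=2\omega_{\rm opt}$, $\Omega=\sqrt3\,\omega_{\rm opt}$ and $J_0=\omega_{\rm opt}^3$. For 40 kg mirrors and 4 km arms, the power is about 0.84 MW.

**Table I.** Parameters of the design that matches the fiducial SVSM.

| Parameter | Symbol | Value |
|---|---|---|
| design parameter | $r$ | 0.01773 |
| extraction rate | $\gamma/2\pi$ | 203.6 Hz |
| coupling of $b$ and $d$ | $\mu/2\pi$ | 173.8 Hz |
| detuning of $d$ | $\Delta/2\pi$ | 32.5 Hz |
| parameter in Eq. (8) | $\beta/2\pi$ | 3.61 Hz |
| weight of the sloshing field in $b$ | $(u^2+u'^2)/J$ | 0.9% |
| relative circulating power | $J/J_0$ | 0.991 |

At this power level the saving in light is only 1%. The practical gain is the removal of two 4 km cavities.

## IV. Optical losses

### A. Internal and detection losses

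Let both cavity modes lose amplitude at the rate $\lambda=cT_{\rm e}/4L$, where $T_{\rm e}$ is the round-trip power loss. In Eqs. (5a)–(5d) we replace $s$ by $\sigma=s+\lambda$ and add independent vacuum terms $\sqrt{2\lambda}\,n_1,\dots,\sqrt{2\lambda}\,n_4$, respectively. A detection efficiency $\eta$ adds noise of spectral density $\varepsilon=(1-\eta)/\eta$ to $q_2$. We keep the conditions (8) and (17).

Equation (5e) can also be written with $\sigma$ in place of $s$, provided that $f$ is replaced by $f+\rho x$, where $\rho=\sigma^2-s^2$. The elimination of Sec. III A then applies unchanged. With all polynomials evaluated at $\sigma$, it gives

$$
Pq_2=-Np_2+\sqrt{2\gamma}\,g\,(f+\rho x)+2\sqrt{\gamma\lambda}\,\bigl[Kn_2-\mu(\sigma+\beta)n_3+\mu\Delta n_4\bigr].
\tag{27}
$$

To remove $x$, we solve the four optical equations with $x$ regarded as given. Define

$$
A_1=\sigma(\sigma+\gamma)+\mu^2,\quad A_2=\Delta(\sigma+\gamma),\quad Q=A_1^2+A_2^2,\quad U=\sigma A_1+\Delta A_2 .
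$$

The solution is rational in $\sigma$, so we may find it for real $\sigma$ and real sources. Eliminating $d_1+id_2$ gives

$$
\begin{aligned}
(A_1-iA_2)(b_1+ib_2)={}&(\sigma-i\Delta)\bigl[i(g+ig')x+\sqrt{2\gamma}\,(p_1+ip_2)+\sqrt{2\lambda}\,(n_1+in_2)\bigr]\\
&-i\mu\bigl[i(u+iu')x+\sqrt{2\lambda}\,(n_3+in_4)\bigr].
\end{aligned}
$$

Multiply by $A_1+iA_2$ and take the imaginary part. We have $(\sigma-i\Delta)(A_1+iA_2)=U-ig^2$, and the coefficient of $x$ reduces to $-gN(-\sigma)=g\sigma\mathcal L(\sigma)$. Hence

$$
\begin{aligned}
Qq_2={}&\sqrt{2\gamma}\,g\,\sigma\mathcal L(\sigma)\,x+(2\gamma U-Q)p_2-2Cp_1\\
&+2\sqrt{\gamma\lambda}\,\bigl[Un_2-g^2n_1-\mu A_1n_3+\mu A_2n_4\bigr].
\end{aligned}
\tag{28}
$$

Subtracting $\theta\equiv\rho/[\sigma\mathcal L(\sigma)]$ times Eq. (28) from Eq. (27) eliminates $x$. The exact lossy spectrum is

$$
\begin{aligned}
4C\omega^2\xi^2={}&e^{-2R}\,|N+\theta(2\gamma U-Q)|^2+4e^{2R}C^2|\theta|^2+\varepsilon\,|P-\theta Q|^2\\
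&+4\gamma\lambda\Bigl[g^4|\theta|^2+|K-\theta U|^2+\mu^2|\sigma+\beta-\theta A_1|^2+\mu^2|\Delta-\theta A_2|^2\Bigr].
\end{aligned}
\tag{29}
$$

For small $\lambda$ we have $\theta\simeq2\lambda/\mathcal L$. Keeping each of the four contributions to its leading order gives

$$
\xi^2\simeq\frac{e^{-2R}|\mathcal L|^2}{4C}
+\frac{4e^{2R}C\lambda^2}{\omega^2|\mathcal L|^2}
+\frac{\varepsilon|P|^2}{4C\omega^2}
+\frac{\lambda\,\bigl[|K|^2+\mu^2(\omega^2+2w)\bigr]}{g^2\omega^2},
\tag{30}
$$

now with the polynomials evaluated at $-i\omega$. The antisqueezed quadrature returns only at second order in the loss. At low frequencies the loss terms grow as $\omega^{-2}$, as the cavity-loss term does in PC's designs. Equation (4) is therefore a statement about the lossless limit.

The same calculation covers a small fractional error $\zeta$ in the circulating power. After rescaling $x$ and $f$, such an error amounts to $\lambda=0$ and $\rho=\zeta s^2/(1+\zeta)$. The ratio of the $p_1$ noise to the $p_2$ noise is then $e^{4R}\kappa^2\zeta^2$ to leading order, where $\kappa=2C/|\mathcal L|^2$. By Eq. (1), an SVSM whose filters are set for the wrong power has the same residual.

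### B. Comparison with the original speed meters

We apply the same loss model to PC's interferometers. There, loss drives each quadrature of the arm mode with noise of spectral density $2\lambda(1+\Omega^2/\omega^2)$. Put $k=\cot\Phi$. The noise in the phase quadrature reaches $q_2+kq_1$ with the factor $\sqrt{2\delta}\,s/\mathcal L$. The noise in the amplitude quadrature carries the additional factor $k+J_0/(s\mathcal L)$. To leading order,

$$
\xi^2_{\rm PC}\simeq\frac{e^{-2R}+e^{2R}(k-\kappa)^2+\varepsilon(1+k^2)}{2\kappa}
+\frac{\lambda(\omega^2+\Omega^2)}{J_0}\left[1+k^2-k\kappa+\frac{J_0^2}{\omega^2|\mathcal L|^2}\right].
\tag{31}
$$

Table II evaluates Eqs. (30) and (31) for the fiducial designs, with $k=1/2$ for the SISM and $k=\kappa$ for the SVSM. We use PC's values $e^{-2R}=0.1$, $T_{\rm e}=2\times10^{-5}$ and $\varepsilon=0.003$. For the SVSM we add their filter loss of 0.005 to $\varepsilon$.

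**Table II.** Values of $\xi^2$ with losses.

| Design | Long cavities | 10 Hz | 30 Hz | 100 Hz | 300 Hz | 1 kHz |
|---|---|---|---|---|---|---|
| SISM [2] | 3 | 0.172 | 0.143 | 0.106 | 18.7 | 3190 |
| SVSM [2] | 5 | 0.145 | 0.125 | 0.113 | 0.979 | 132 |
| Table I | 3 | 0.139 | 0.118 | 0.106 | 0.934 | 126 |

With the same number of long cavities as the SISM, the new design has 20 times less noise power at 300 Hz and 25 times less at 1 kHz. Its small lead over the SVSM comes from the absence of filter losses.

This comparison assumes the same $\lambda$ for all three designs. Additional loss in the corner-station optics would raise $\lambda$ and could erase that small lead. We have not analyzed mode mismatch.

## V. Conclusions

A single passive sloshing cavity can do the work of PC's sloshing cavity and both of their filter cavities. The resulting interferometer has the squeezed-variational spectrum at all frequencies. It needs less circulating power, no frequency-dependent squeezing or readout, and no stabilizing feedback. One auxiliary cavity is the minimum for exact passive evasion, and Eq. (8) lists all the ways to achieve it.

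In the lossless limit, the optimal noise on a fixed band within this family falls as $W_{\rm circ}^{-4/3}$. At the fiducial power, the main benefit is that the speed meter's high-frequency penalty disappears without any new long cavities. The cost is a more elaborate set of short optics at the dark port.

## Appendix A: Corner-station optics

Let $\mathbf a$ be the column formed by the arm and sloshing amplitudes. Write $(b,d)^T=T\mathbf a$, where $T$ is a unitary matrix with first column $(g+ig',\,u+iu')^T/\sqrt J$. The force in Eq. (5e) is then $\sqrt J$ times the amplitude quadrature of the arm mode, as it must be. Define

$$
\mathsf H=T^\dagger\begin{pmatrix}0&\mu\\ \mu&-\Delta\end{pmatrix}T,\qquad
\mathbf v=T^\dagger\begin{pmatrix}1\\0\end{pmatrix},\qquad
\tau=\frac{2L}{c}.
$$

Three beams arrive at the corner station: one from the dark port, one from the sloshing cavity and one from the squeezer. Write their amplitudes as $(\mathbf a/\sqrt\tau,\;ip)$. Let them scatter with the frequency-independent unitary matrix

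$$
\mathsf S=e^{-i\mathsf M},\qquad
\mathsf M=\begin{pmatrix}\tau\mathsf H&\sqrt{2\gamma\tau}\,\mathbf v\\ \sqrt{2\gamma\tau}\,\mathbf v^\dagger&0\end{pmatrix}.
\tag{A1}
$$

To leading order in $\tau$, one round trip changes $\mathbf a$ by

$$
\tau\bigl(-i\mathsf H\mathbf a-\gamma\,\mathbf v\mathbf v^\dagger\mathbf a+\sqrt{2\gamma}\,\mathbf v\,p\bigr),
$$

and the outgoing beam is $-iq$. These are the optical equations of Sec. II.

The network sits on the dark side of the beam splitter, so the carrier remains resonant in the arms. PC's arrangement of internal and resonant-sideband-extraction mirrors can be retained, because it leaves the dark-port sidebands unchanged.

Any $3\times3$ unitary matrix can be built from three beam splitters and phase shifters [15]. In general, and for the design in Table I, the incoming and outgoing beams must first be separated with circulators or polarization optics.

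No such separation is needed inside the interferometer when $g'/g=u'/u$. In that case $\mathsf H$ and $\mathbf v$ can be taken real, after a common phase is absorbed into the squeeze and homodyne angles. Then $\mathsf S=\mathsf V^T\mathsf V$ with $\mathsf V=e^{-i\mathsf M/2}$. This describes a beam-splitter network $\mathsf V$ that is traversed forward, ended by three mirrors, and traversed back.

A family of such mirror-only designs is given, for $0<y<\min(1,\Omega^2/\delta^2)$, by

$$
\beta=-y\delta,\quad \gamma=(1-y)\delta,\quad \Delta^2=2y\Omega^2-y^2\delta^2,\quad \mu^2=(1-y)(\Omega^2-y\delta^2).
\tag{A2}
$$

Here $w=y\Omega^2$, so Eq. (18) holds. Equations (8) and (17) give

$$
\frac{g'}{g}=\frac{u'}{u}=-\frac{\delta\Delta}{\Omega^2-y\delta^2},
$$

as required. The fiducial spectrum is obtained at $y\simeq0.0218$, where Eq. (22) holds and $J\simeq1.10\,J_0$. It can therefore be reached with mirrors alone, for 10% more circulating power than the SVSM.

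## Appendix B: Optimality of the four-thirds law

We use the units of Sec. III C. Any back-action-evading design with finite $\Xi$ obeys Eq. (17). Its spectrum is then Eq. (19), where $\delta$ and $\Omega^2$ denote the real numbers (18), now of either sign.

The quadratic $\Pi(z)=(z-\Omega^2)^2+\delta^2z$ equals $|\mathcal L|^2$ at $z=\omega^2$. It is nonnegative on $[0,1]$ and satisfies

$$
\Pi(0)+\Pi(1)-2\Pi(\tfrac12)=\tfrac12,\qquad \Pi(0)=\Omega^4,\qquad \Pi(1)\ge\delta^2 .
$$

It follows that

$$
4C\,\Xi=\max_{[0,1]}\Pi\ \ge\ \max\bigl(\tfrac14,\ \Omega^4,\ \delta^2\bigr).
\tag{B1}
$$

Equation (20) gives $J\ge w^2/\Delta\ge w^2/\sqrt{2w}$, and also $J\ge g^2$. Therefore

$$
\Delta,\ |\beta|\le\sqrt{2w}\le(4J)^{1/3},\qquad C\le\gamma J\le\bigl[|\delta|+(4J)^{1/3}\bigr]J .
\tag{B2}
$$

Suppose that some sequence of designs has $J\to\infty$ and $\Xi J^{4/3}\le c_0<c_*$. Equations (B1) and (B2) give

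$$
\delta^2\le4c_0\bigl(|\delta|J^{-1/3}+4^{1/3}\bigr),
$$

so $\delta$ is bounded. By Eq. (B2), $CJ^{-4/3}$ is bounded. Equation (B1) then shows that $\Omega^2$ is bounded and that $CJ^{-4/3}\ge1/(16c_0)$.

Divide $\gamma,\beta,\Delta$ and $\mu$ by $J^{1/3}$. The first three rescaled rates are bounded by Eq. (B2), and the fourth by Eq. (18). The rescaled product $\gamma\Delta\mu^2$ is at least $1/(16c_0)$, so each of its factors stays away from zero.

Equations (18) and (20) are homogeneous in the rates. A subsequence therefore converges to a design with

$$
\delta=\Omega^2=0,\qquad J=1,\qquad C\ge\frac1{16c_0}>\Theta(t_*)^{1/3}.
$$

This contradicts Eq. (25). Hence $\liminf\Xi J^{4/3}\ge c_*$ along every sequence of back-action-evading three-cavity designs with $J\to\infty$.

## References

[1] V. B. Braginsky and F. Ya. Khalili, Phys. Lett. A **147**, 251 (1990); V. B. Braginsky, M. L. Gorodetsky, F. Ya. Khalili and K. S. Thorne, Phys. Rev. D **61**, 044002 (2000).

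[2] P. Purdue and Y. Chen, Phys. Rev. D **66**, 122004 (2002), arXiv:gr-qc/0208049.

[3] H. J. Kimble, Yu. Levin, A. B. Matsko, K. S. Thorne and S. P. Vyatchanin, Phys. Rev. D **65**, 022002 (2001).

[4] Y. Chen, Phys. Rev. D **67**, 122004 (2003); Y. Nishino, J. W. Gardner, Y. Chen and K. Somiya, arXiv:2505.01013.

[5] S. L. Danilishin, F. Ya. Khalili and H. Miao, Living Rev. Relativ. **22**, 2 (2019).

[6] F. Ya. Khalili, arXiv:gr-qc/0609058; S. L. Danilishin and F. Ya. Khalili, Living Rev. Relativ. **15**, 5 (2012).

[7] M. Wang, H. Miao, A. Freise and Y. Chen, Phys. Rev. D **89**, 062009 (2014).

[8] J. Rittmeyer, N. Böttner, F. Khalili, M. Korobko and R. Schnabel, arXiv:2609.12204.

[9] M. Tsang and C. M. Caves, Phys. Rev. Lett. **105**, 123601 (2010); Phys. Rev. X **2**, 031016 (2012).

[10] Y. Yokotera and N. Yamamoto, EPJ Quantum Technol. **3**, 15 (2016), arXiv:1609.04524.

[11] A. Buonanno and Y. Chen, Phys. Rev. D **67**, 062002 (2003).

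[12] V. B. Braginsky, M. L. Gorodetsky, F. Ya. Khalili and K. S. Thorne, arXiv:gr-qc/9907057.

[13] H. Miao, R. X. Adhikari, Y. Ma, B. Pang and Y. Chen, Phys. Rev. Lett. **119**, 050801 (2017).

[14] F. Khalili, S. Danilishin, H. Müller-Ebhardt, H. Miao, Y. Chen and C. Zhao, Phys. Rev. D **83**, 062003 (2011).

[15] M. Reck, A. Zeilinger, H. J. Bernstein and P. Bertani, Phys. Rev. Lett. **73**, 58 (1994).
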